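# A short proof of the Hoefer–Weinstein theorem on defect modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefer and Weinstein showed that a simple bound state of the effective-mass operator produces an eigenvalue of $-\Delta+V(x)+\varepsilon^2Q(\varepsilon x)$ in a spectral gap, and that the eigenpair has a two-scale expansion to any order. We replace their Lyapunov–Schmidt analysis by a Poincaré inequality at the band edge and a single test function. The argument treats all dimensions and both signs of the effective mass at once. It also shows that the eigenvalue is simple and locally unique. The printed statement needs two corrections, concerning normalization and regularity, and we show by examples that neither can be avoided.

## 1. Introduction

Let $V$ be periodic, let $Q$ be localized, and put
$$H_\varepsilon=-\Delta+V(x)+\varepsilon^2Q(\varepsilon x),\qquad H_0=-\Delta+V,$$
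with domain $H^2(\mathbb R^d)$.

**Known results.** The theorem in question is [HW, Theorem 3.1], and to my knowledge the original proof is the only one in the literature. It splits the error at quasimomentum $\varepsilon^r$, with $2/3<r<1$, and eliminates the far part by the implicit function theorem. It converts the near part from Bloch to Fourier variables by estimating lattice sums. It then solves the resulting equation using a Riesz projection, a fixed-point iteration and a second implicit function theorem. A similar reduction is used for other defects in [DVW].

In neighbouring problems, one instead counts eigenvalues first and then applies the spectral theorem to approximate eigenfunctions. The difficulty lies in the count.

- For one-dimensional dislocations, Drouot, Fefferman and Weinstein [DFW] count by resolvent expansions and analytic Fredholm theory.
- For high-contrast media, the approximate eigenfunctions of Kamotski and Smyshlyaev [KS] are complemented by Cherdantsev's two-scale compactness theorem [C].
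- For confining potentials, Armstrong and Venkatraman [AV] count by min–max, which does not apply directly in an interior gap.

Birman and Suslina [BS] approximate the resolvent of the unperturbed operator in norm near an interior edge. Allaire and Piatnitski [AP] treat the time-dependent problem.

**What is new.** We also count first. The new part is an elementary proof of the count (Lemma 1 and Proposition 3). A state near the band edge is close to the edge Bloch wave times an envelope that is bounded in $H^1$. If this envelope were orthogonal to the effective bound state, we could solve the effective equation with the envelope as source. Testing the state against that solution gives a contradiction.

The proof needs no near/far system, fixed-point argument, resolvent asymptotics, decay estimate or passage to subsequences. It uses no result of [HW] or of the other papers above.

The ingredients have classical origins. The correctors are those of two-scale expansions, the testing follows Tartar's oscillating test functions and Aubin–Nitsche duality, and the use of approximate eigenfunctions goes back to Vishik and Lyusternik. Quadratic lower bounds on the Bloch fibres also underlie [BS] and [CKS].

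## 2. Statement

Let $\Omega=[0,1]^d$. The band functions $E_0(k)\le E_1(k)\le\cdots$ are the eigenvalues of $H_0$ on functions satisfying $p(x+z)=e^{ik\cdot z}p(x)$ for $z\in\mathbb Z^d$. Our $k$ is $2\pi$ times that of [HW]. We assume:

**(H1)** $V\in L^\infty$ is real and $\mathbb Z^d$-periodic, and $Q\in H^\sigma(\mathbb R^d)$ is real, with $\sigma>d$.

**(H2)** $E_*=E_{b_*}(k_*)$, with $k_*\in\{0,\pi\}^d$, is a simple band edge: $E_b(k)=E_*$ only if $b=b_*$ and $k\equiv k_*$ modulo $2\pi\mathbb Z^d$. Moreover,
$$E_{b_*}(k_*+k)=E_*+k\cdot Ak+o(|k|^2),$$
where the real symmetric matrix $A$ is positive or negative definite.

**(H3)** The operator $h=-\nabla\cdot A\nabla+Q$ has a simple eigenvalue $e$ with $\operatorname{sgn}(A)\,e<0$. Let $F$ be a real normalized eigenfunction.

These are the hypotheses of [HW], without their $C^3$ assumptions on the Bloch data. Simplicity of the edge is spelled out in the sense used there, in the lower bounds that open [HW, §5.1].

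Let $\mathcal C$ be the space of functions $p\in L^2_{\rm loc}$ with $p(x+z)=e^{ik_*\cdot z}p(x)$, with the inner product of $L^2(\Omega)$. Put $L=-\Delta_x+V-E_*$. Its kernel in $\mathcal C$ is spanned by a real unit vector $w$. For functions $U(x,y)$, set
$$D=2\nabla_x\cdot\nabla_y,\qquad M=-\Delta_y+Q(y)-e,\qquad [U](x)=\varepsilon^{d/2}U(x,\varepsilon x).$$
The pairing $\langle w,U\rangle$ is always taken in $x$ and is a function of $y$.

The two-scale expansion of [HW, §4] is defined by $U_{-2}=U_{-1}=0$, $U_0=w(x)F(y)$ and
$$LU_n=T_n,\qquad T_n:=DU_{n-1}-MU_{n-2}+\sum_{j=3}^n\mu_jU_{n-j}\qquad(0\le n\le N).\tag{1}$$
The envelopes $F_n=\langle w,U_n\rangle$ are normalized by $F_n\perp F$ for $n\ge1$ and $F_{N-1}=F_N=0$.

Call $N\ge2$ *admissible* if this expansion exists in the class specified in [HW]. That is, each $U_n$ is an $H^2$ function of $x$, with the periodicity of $\mathcal C$ and with values in $H^2(\mathbb R^d_y)$. In that case write
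$$S_N=\sum_{n=0}^N\varepsilon^nU_n,\qquad \nu_N=\sum_{n=3}^N\varepsilon^n\mu_n.$$

**Theorem.** *Assume (H1)–(H3). There are $c,\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

*(a) The spectrum of $H_\varepsilon$ at distance less than $c\varepsilon^2$ from $E_*+\varepsilon^2e$ consists of one simple eigenvalue $\mu_\varepsilon$. It lies in a gap of $H_0$, below $E_*$ if $A>0$ and above $E_*$ if $A<0$. It has an eigenfunction $u_\varepsilon\in H^2$, and*
$$|\mu_\varepsilon-E_*-\varepsilon^2e|\le C\varepsilon^3,\qquad \|u_\varepsilon-[wF]\|_{H^2}\le C\varepsilon.$$

*(b) For every admissible $N$, the same eigenpair satisfies*
$$|\mu_\varepsilon-E_*-\varepsilon^2e-\nu_N|\le C_N\varepsilon^{N+1},\qquad \|u_\varepsilon-[S_N]\|_{H^2}\le C_N\varepsilon^{N-1}.$$

*(c) Every $N$ with $2\le N\le\sigma$ is admissible. In particular, (b) holds to all orders if $Q\in\bigcap_sH^s$.*

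**Relation to the printed statement.** These are the estimates of [HW, Theorem 3.1], with the same exponents and two corrections.

1. *Regularity.* In [HW] the expansion is taken to exist for every $N$ under (H1). This fails for finite $\sigma$ (Example A in §6). Part (b) covers every order at which the expansion exists, with no further hypothesis.

2. *Normalization.* The factor $\varepsilon^{d/2}$, which makes $\|u_\varepsilon\|_{L^2}\to1$, is absent in [HW]. Without it the eigenfunction estimate is false in general (Example B). An unnormalized error $O(\varepsilon^{N-1})$ still follows from (b), applied at order $N+\lceil d/2\rceil$ when that order is admissible.

## 3. Preliminaries

Unmarked norms are $L^2$ norms, and constants are independent of $\varepsilon\in(0,\frac12]$. We use four groups of textbook facts.

**Bloch decomposition** [RS, §XIII.16]. Let $B=[-\pi,\pi]^d$, with Lebesgue measure $dk$ normalized to mass one. The formula $u=\int_Be^{ik\cdot x}u_k\,dk$ identifies $L^2(\mathbb R^d)$ unitarily with $L^2(B;\mathcal C)$. For $u\in H^2$ we have $(Lu)_k=L_ku_k$, where
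$$L_k=L-2ik\cdot\nabla+|k|^2$$
is self-adjoint on $\mathcal C\cap H^2_{\rm loc}$. Its eigenvalues $E_b(k_*+k)-E_*$ are continuous in $k$ and tend to infinity with $b$, uniformly in $k$.

By (H2), these eigenvalues are bounded away from zero unless $b=b_*$ and $k$ is small. In that case the eigenvalue has the sign of $A$ and modulus at least $\frac12|k\cdot Ak|$. Hence $H_0$ has a gap immediately below $E_*$ if $A>0$, and immediately above if $A<0$. Also,
$$|k|^2\|p\|\le C\|L_kp\|\qquad(k\in B,\ p\in\mathcal C\cap H^2_{\rm loc}).\tag{2}$$

**The cell problem.** Let $R$ be the inverse of $L_0$ on $w^\perp$, extended by $Rw=0$. It is bounded from $\mathcal C$ to $H^2(\Omega)$, and $LRf=f-\langle w,f\rangle w$. Let $\mathcal X$ be the space of $p\in\mathcal C$ for which $p$, $\nabla p$ and $\Delta p$ are bounded. By interior $W^{2,q}$ regularity for all $q<\infty$ [GT, Ch. 9], we have $w\in\mathcal X$, and $Rf\in\mathcal X$ whenever $f$ is bounded.

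**The effective problem.** Since $\sigma>d/2$, the function $Q$ is bounded, vanishes at infinity, and is a bounded multiplier of $H^s$ for $0\le s\le\sigma$. By Weyl's theorem, $e$ is isolated in the spectrum of $h$. Elliptic regularity then gives $F\in H^{\sigma+2}$. It also shows that for $G\in H^s$ with $G\perp F$, there is a unique $\phi\perp F$ with
$$(h-e)\phi=G,\qquad \|\phi\|_{H^{s+2}}\le C\|G\|_{H^s}\qquad(0\le s\le\sigma).\tag{3}$$

**Two-scale functions.** The symbol $\otimes$ denotes finite sums of products $p(x)G(y)$ with $p\in\mathcal C$. We have $\|[pG]\|\le\|p\|_\infty\|G\|$. Rapidly oscillating bounded periodic functions converge weak-$*$ to their means, so
$$\|[U]\|\to\|U\|_{L^2(\Omega\times\mathbb R^d)}\quad\text{as }\varepsilon\to0\qquad(U\in L^\infty\otimes L^2).\tag{4}$$
Put $K=H_\varepsilon-E_*-\varepsilon^2e$. The product rule for $\Delta$ gives $\|[pG]\|_{H^2}\le C_p\|G\|_{H^2}$ for $p\in\mathcal X$, and
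$$K[U]=[(L-\varepsilon D+\varepsilon^2M)U]\qquad(U\in\mathcal X\otimes H^2).\tag{5}$$

We also need the classical effective-mass identities
$$\langle w,D(w\phi)\rangle=0,\qquad \langle w,(M-DRD)(w\phi)\rangle=(h-e)\phi,\tag{6}$$
which we prove for completeness. The first holds because $w^2$ is periodic, so $\langle w,\partial_jw\rangle=0$. Integration by parts gives the second with $A$ replaced by the real symmetric matrix
$$a_{jl}=\delta_{jl}-4\langle\partial_jw,R\,\partial_lw\rangle.\tag{7}$$
To see that $a=A$, put $D_k=2ik\cdot\nabla$ and $p=w+RD_kw+(RD_k)^2w$. Then $\|p\|\ge1$ and $L_kp=(k\cdot ak)\,p+O(|k|^3)$. So $L_k$ has an eigenvalue $k\cdot ak+O(|k|^3)$. For small $k$ this can only be $E_{b_*}(k_*+k)-E_*$, and therefore $a=A$.

## 4. There is exactly one eigenvalue

**Lemma 1 (Poincaré inequality at the band edge).** *There is a linear map $u\mapsto g$ from $H^2(\mathbb R^d)$ to $H^1(\mathbb R^d)$ such that $\|g\|\le\|u\|$ and*
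$$\|u-wg\|^2+\|\nabla g\|^2\le C\|u\|\,\|Lu\|.$$

*Proof.* For $p\in\mathcal C\cap H^2_{\rm loc}$, put $p^\perp=p-\langle w,p\rangle w$ and $q=Rp^\perp$. Since $\|q\|_{H^1(\Omega)}\le C\|p^\perp\|$, we have for $k\in B$
$$\|p^\perp\|^2=\langle L_0q,p\rangle=\langle q,L_kp\rangle+\langle(L_0-L_k)q,p\rangle\le C\|p\|\|L_kp\|+C|k|\,\|p^\perp\|\|p\|.$$
Young's inequality and (2) give
$$\|p^\perp\|^2+|k|^2\|p\|^2\le C\|p\|\|L_kp\|.$$
Define $g=\int_Be^{ik\cdot x}\langle w,u_k\rangle\,dk$. Then $(u-wg)_k=u_k^\perp$. By Plancherel, $\|g\|\le\|u\|$ and $\|\nabla g\|^2\le\int_B|k|^2\|u_k\|^2\,dk$. Take $p=u_k$ in the last display, integrate over $B$, and apply Cauchy–Schwarz. ∎

**Lemma 2 (test functions).** *For every $\phi\in H^3$ there is $v\in H^2$, depending linearly on $\phi$, such that*
$$\|v-[w\phi]\|_{H^2}+\|\varepsilon^{-2}Kv-[w(h-e)\phi]\|\le C\varepsilon\|\phi\|_{H^3}.$$

*Proof.* Smooth $\phi$ by setting $\hat\psi=\mathbf 1_{|\xi|\le1/\varepsilon}\,\hat\phi$. Then
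$$\varepsilon^{-1}\|\psi-\phi\|_{H^2}+\|\psi\|_{H^3}+\varepsilon\|\psi\|_{H^4}\le C\|\phi\|_{H^3}.$$
Let $W_j=(RD)^j(w\psi)$ and $v=[W_0+\varepsilon W_1+\varepsilon^2W_2]$. We have $LW_0=0$, $LW_1=DW_0$ and $LW_2=DW_1-w\langle w,DW_1\rangle$. So (5) and (6) give
$$\varepsilon^{-2}Kv=[w(h-e)\psi]+\varepsilon[MW_1-DW_2]+\varepsilon^2[MW_2].$$
Each $W_j$ is a sum of fixed elements of $\mathcal X$ times derivatives of $\psi$ of order $j$. Both norms in the statement are therefore at most
$$C\big(\|\psi-\phi\|_{H^2}+\varepsilon\|\psi\|_{H^3}+\varepsilon^2\|\psi\|_{H^4}\big)\le C\varepsilon\|\phi\|_{H^3}.\qquad∎$$

**Proposition 3.** *There is $c>0$ such that, for small $\varepsilon$, the spectral projection $P$ of $K$ for $(-c\varepsilon^2,c\varepsilon^2)$ has rank one. The corresponding eigenvalue $\lambda$ is $O(\varepsilon^3)$.*

*Proof.* Let $0<c\le1$. The constants below do not depend on $c$. For $u\in\operatorname{Ran}P$, write the function $g$ of Lemma 1 as $g(x)=\varepsilon^{d/2}G(\varepsilon x)$.

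Suppose that $P$ has rank greater than one. Since $G$ depends linearly on $u$, there is a unit vector $u\in\operatorname{Ran}P$ with $G\perp F$. We have $\|Ku\|\le c\varepsilon^2$, and hence $\|Lu\|\le C\varepsilon^2$ because $Q$ is bounded. Lemma 1 gives
$$\|u-[wG]\|\le C\varepsilon,\qquad \|G\|_{H^1}\le C.$$
By (3) we can solve $(h-e)\phi=G$ with $\|\phi\|_{H^3}\le C$. Lemma 2 then provides $v$ with $\|v\|\le C$ and $\|\varepsilon^{-2}Kv-u\|\le C\varepsilon$. Consequently
$$1=\|u\|^2\le\varepsilon^{-2}|\langle u,Kv\rangle|+C\varepsilon=\varepsilon^{-2}|\langle Ku,v\rangle|+C\varepsilon\le C(c+\varepsilon).$$
This is false when $c$ and $\varepsilon$ are small. Fix such a $c$. Then the rank is at most one.

Now apply Lemma 2 to $\phi=F$. It gives $v$ with $\|Kv\|\le C\varepsilon^3$, and $\|v\|\to1$ by (4). So $K$ has spectrum within $O(\varepsilon^3)$ of zero, and the rank is exactly one. ∎

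## 5. The expansion

The next lemma is the formal recursion of [HW, §4], condensed and with derivatives counted. It contains part (c) of the theorem.

**Lemma 4.** *If $N$ is admissible, the normalized solution of (1) is unique and real, and $U_n\in\mathcal X\otimes H^2$. The terms $U_n$ with $n\le N-2$ and $\mu_n$ with $n\le N$ do not depend on $N$. Every $N$ with $2\le N\le\sigma$ is admissible.*

*Proof.* Equation (1) is equivalent to the pair
$$U_n=wF_n+RT_n,\qquad \langle w,T_n\rangle=0.$$
By induction, the first relation determines $U_n$ from $F_0,\dots,F_n$ and $\mu_3,\dots,\mu_n$, as a finite sum $\sum_ip_i(x)G_i(y)$ with $p_i\in\mathcal X$. We may take the $p_i$ orthonormal. Then $G_i=\langle p_i,U_n\rangle$, which lies in $H^2$ if $N$ is admissible.

The second relation holds for $n\le2$ by (6). For $n\ge3$,
$$T_n=D(wF_{n-1})-(M-DRD)(wF_{n-2})+\mu_nwF+\widetilde T_n,$$
where $\widetilde T_n$ involves only $F_0,\dots,F_{n-3}$ and $\mu_3,\dots,\mu_{n-1}$. By (6), the second relation becomes
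$$(h-e)F_{n-2}=\mu_nF+t_n,\qquad t_n=\langle w,\widetilde T_n\rangle.$$
This determines $\mu_n=-\langle F,t_n\rangle$ and then $F_{n-2}\perp F$. Both are real and independent of $N$.

For existence, let $N\le\sigma$, and suppose that $F_m\in H^{\sigma+2-m}$ for $m\le n-3$. This holds for $F_0=F$. Since $D$ costs one $y$-derivative and $M$ costs two, $t_n\in H^{\sigma+2-n}$. By (3), $F_{n-2}\in H^{\sigma+4-n}$, which continues the induction. The same count gives $U_n\in\mathcal X\otimes H^{\sigma+2-n}\subset\mathcal X\otimes H^2$ for $n\le N$. ∎

**Proof of (a) and (b).** Put $\mu_\varepsilon=E_*+\varepsilon^2e+\lambda$. Proposition 3 gives the eigenvalue assertions of (a). In particular, $\mu_\varepsilon$ lies in the gap found in §3, because $\operatorname{sgn}(A)\,e<0$ and $\lambda=O(\varepsilon^3)$.

For $v\in H^2$ and real $\nu$ with $|\nu|\le c\varepsilon^2/2$, we claim that
$$|\lambda-\nu|\,\|Pv\|+\varepsilon^2\|v-Pv\|_{H^2}\le C\|(K-\nu)v\|.\tag{8}$$
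With $L^2$ in place of $H^2$ this is the spectral theorem, since $|K-\nu|\ge c\varepsilon^2/2$ on $\operatorname{Ran}(1-P)$. To pass to $H^2$, apply $\|r\|_{H^2}\le C(\|(K-\nu)r\|+\|r\|)$ to $r=v-Pv$. The latter inequality also shows that $P:L^2\to H^2$ is bounded uniformly in $\varepsilon$.

Apply (8) with $\nu=0$ and with the function $v$ that Lemma 2 associates to $F$. This gives
$$\|[wF]-P[wF]\|_{H^2}\le C\varepsilon.\tag{9}$$

Next let $N$ be admissible. By (1), the polynomial $(L-\varepsilon D+\varepsilon^2M-\nu_N)S_N$ in $\varepsilon$ is divisible by $\varepsilon^{N+1}$. By Lemma 4, its coefficients lie in $L^\infty\otimes L^2$. Hence (5) gives $\|(K-\nu_N)[S_N]\|\le C_N\varepsilon^{N+1}$. Also $\nu_N=O(\varepsilon^3)$, and $\|P[S_N]\|\to1$ by (4) and (9). For small $\varepsilon$, (8) therefore yields
$$|\lambda-\nu_N|\le C_N\varepsilon^{N+1},\qquad \|[S_N]-P[S_N]\|_{H^2}\le C_N\varepsilon^{N-1}.\tag{10}$$
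These are the required estimates, for the eigenfunction $P[S_N]$.

It remains to choose one eigenfunction for all $N$. Take $z_\varepsilon\in L^2$ such that
$$\|z_\varepsilon-[wF]\|=O(\varepsilon),\qquad \|z_\varepsilon-[S_N]\|=O(\varepsilon^{N-1})\quad\text{for each admissible }N.$$
If no order is admissible, use $[wF]$. If there is a largest admissible order $N'$, use $[S_{N'}]$, which works by Lemma 4. Otherwise Lemma 4 defines $U_n$ for every $n$, and we use Borel's device: sum $\varepsilon^n[U_n]$ over those $n$ for which $\varepsilon\|[U_n]\|\le1$. Each fixed term is present for small $\varepsilon$, and the terms with $n\ge N$ have total norm at most $2\varepsilon^{N-1}$.

Set $u_\varepsilon=Pz_\varepsilon$. By (9) it satisfies (a), so it is nonzero for $\varepsilon$ below some $\varepsilon_0$. By (10) it satisfies (b) for $\varepsilon$ below some $\varepsilon_N$. On $[\varepsilon_N,\varepsilon_0)$ the left sides in (b) are bounded, so it suffices to enlarge $C_N$. ∎

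**Remark (multiple eigenvalues).** If $e$ has multiplicity $m$, the proof of Proposition 3 gives exactly $m$ eigenvalues, counted with multiplicity, all of the form $E_*+\varepsilon^2e+O(\varepsilon^3)$. For the upper bound, impose the $m$ conditions $G\perp\ker(h-e)$. For the lower bound, Lemma 2 and (4) turn $\ker(h-e)$ into an $m$-dimensional space on which $\|Kv\|\le C\varepsilon^3\|v\|$.

## 6. The two corrections are necessary

This section is not used in the proof.

Take $V$ nonconstant and $E_*=\inf\operatorname{spec}H_0$. By Kirsch and Simon [KiS], (H2) holds with $k_*=0$ and $A>0$. Here $R$ is positive on $w^\perp$ and $w$ is nonconstant, so (7) gives $A\le I$ and $A\ne I$. Let $Q\le0$ be compactly supported and deep enough that $e=\inf\operatorname{spec}h<0$. Then $e$ is a simple eigenvalue, and we may take $F>0$.

**Example A (regularity).** *Let $d=1$, let $\sigma\ge2$ be an integer, and let $Q\in H^\sigma\setminus H^{\sigma+1}$. Then $N=\sigma+2$ is not admissible.*

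Suppose it is. For $n\le N-2$, equation (1) reads
$$\partial_y^2U_n=LU_{n+2}-DU_{n+1}+(Q-e)U_n-\sum_{j=3}^{n+2}\mu_jU_{n+2-j}.$$
We claim that $U_n\in\mathcal X\otimes H^s$ whenever $1\le s\le N$ and $n+s\le N+1$. For $s\le2$ this follows from Lemma 4. If it holds up to $s$, with $2\le s<N$, then for $n+s\le N$ the right side above lies in $L^\infty\otimes H^{s-1}$. This proves the claim for $s+1$.

It follows that $MU_0=DU_1-LU_2\in L^\infty\otimes H^{N-1}$. But $MU_0=(A-1)wF''$ and $A\ne1$, so $F''\in H^{\sigma+1}$. Hence $Q=e+AF''/F\in H^{\sigma+1}_{\rm loc}$, a contradiction.

**Example B (normalization).** *Let $d\ge5$ and $Q\in C_c^\infty$. No family of functions $\tilde u_\varepsilon$ satisfies $\|\tilde u_\varepsilon-S_N(\cdot,\varepsilon\,\cdot)\|\le C_N\varepsilon^{N-1}$ for all $N\ge4$.*

If one did, then
$$\|[S_{N+1}-S_N]\|=O(\varepsilon^{N-1+d/2})=o(\varepsilon^{N+1}).$$
Since $S_{N+1}-S_N$ is a polynomial in $\varepsilon$ of degree at most $N+1$, (4) forces it to vanish. So one polynomial $S$, of degree $m$ say, solves (1) for every $n$.

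Pairing (1) with $U_0$ in $L^2(\Omega\times\mathbb R^d)$ gives $\mu_n=0$ for $n>m+2$. Thus
$$(L-\varepsilon D+\varepsilon^2M)S=\nu S$$
for a scalar polynomial $\nu$ divisible by $\varepsilon^3$. Comparing degrees gives $\nu=0$, and then $MU_m=0$. So $MG=0$ for some nonzero $G\in H^2$. For this $G$,
$$\langle G,(h-e)G\rangle=-\int\nabla\bar G\cdot(I-A)\nabla G\,dy<0,$$
because $\hat G$ cannot be supported in the proper subspace $\ker(I-A)$. This contradicts $e=\inf\operatorname{spec}h$.
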